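\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Energy law and universality classes of noiseless Burgers turbulence and interface growth at finite viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unforced Burgers and KPZ equations in $d$ dimensions at positive viscosity $\nu$, with an initial potential that is independent from cell to cell. We prove that the mean energy $E(t)$ equals an explicit Laplace integral, up to a relative error $O((\nu t)^{-1/2})$. The initial distribution need not have a regular tail, and the error bound is uniform in the tail and in the viscosity. We then obtain necessary and sufficient conditions for self-similar evolution of the surface. There are exactly three classes: (a) the Fr\'echet class, (b) the long-tailed part of the Gumbel class, and (c) a L\'evy class of index $0<\alpha\le2$, which absorbs the inviscid Weibull class. Under a moment condition, the evolution is self-similar if and only if $E(t)$ varies regularly and $tE(t)$ has a finite or infinite limit. The decay exponents fill the interval $1-d/2<p\le1+d/2$. For a tail $e^{-H/H_*}$ there is a transition at $2\nu=H_*$. Below it $E\sim d(H_*-2\nu)/t$, while for $H_*<2\nu<2H_*$ the exponent depends on the viscosity and the energy is carried by rare events.
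\end{abstract}

PACS number(s): 47.27.Gs, 02.50.Ey

\section{Introduction}

Potential solutions ${\bf v}=-\nabla\psi$ of the Burgers equation
\begin{equation}
\partial_t{\bf v}+({\bf v}\cdot\nabla){\bf v}=\nu\Delta{\bf v}
\end{equation}
are obtained from the noiseless KPZ equation
\begin{equation}\label{kpz}
\partial_t\psi=\tfrac12(\nabla\psi)^2+\nu\Delta\psi .
\end{equation}
With random initial data these equations model decaying turbulence, the clustering of matter, and the relaxation of a growing surface of height $\psi$. The energy $E(t)=\av{{\bf v}^2}$ is also the mean square slope of that surface.

In the inviscid limit, the decay from a short-range potential is a problem about extremes. Kida \cite{Kida} treated stretched exponential tails, and Molchanov, Surgailis and Woyczynski \cite{MSW} proved limit theorems for Gaussian fields. Other tails appear in \cite{BM,BG}. Gurbatov \cite{G} considered independent cells in any dimension. He found three self-similar regimes, attached to the Fr\'echet, Weibull and Gumbel laws, with $E\propto t^{-p}$ and $1-d/2<p<2$. The limiting Poisson models have since been solved in detail by Gueudr\'e and Le Doussal \cite{GL} and by Valageas \cite{V}.

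At fixed $\nu>0$, various sufficient conditions for a limit law are known. Bulinskii and Molchanov \cite{BuM} obtained Gaussian limits. Albeverio, Molchanov and Surgailis \cite{AMS} obtained Poisson limits for shot noise with high amplitudes. Surgailis \cite{Su} studied limit laws for piecewise constant data (we have not been able to consult that text). Esipov and Newman \cite{EN} computed the energy for particular distributions. From estimates of the Reynolds number, Gurbatov \cite{G} predicted that the nonlinear regime survives for power tails and for tails $\exp(-H^\beta)$ with $\beta<1$. He predicted that it gives way to linear decay for $\beta>1$ and for bounded potentials.

Here we solve the cellular model at positive viscosity, allowing an arbitrary random profile inside each cell. Theorem~\ref{T1} gives the energy without any regularity assumption on the tail. Theorem~\ref{T2} lists all the self-similar regimes with their exact domains of attraction, and shows that the function $E(t)$ alone decides whether the evolution is self-similar. To our knowledge the first theorem and the converse statements of the second are new. They prove the predictions of \cite{G}, with exact constants, and describe the family of regimes at the omitted value $\beta=1$. We claim no novelty for the limiting fields themselves.

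Several ideas come from elsewhere. The Laplace representation of a logarithm was used by Derrida for the random energy model \cite{De}, and for the Burgers equation in \cite{EN}. The passage from Gaussian to stable laws is familiar for sums of random exponentials \cite{BBM}. A transition in the viscosity was predicted for log-correlated potentials in \cite{FLR}. Menon and Pego \cite{MP} gave necessary and sufficient conditions for self-similarity in a different problem, the one-dimensional inviscid equation with L\'evy initial velocity.

Section 2 sets up the model and studies one cell. Section 3 derives the distribution of the potential and the energy law. Section 4 contains the classification, and Section 5 some final comments.

\section{Description of the model}

\subsection{Basic equations}

Let $Q=[-\frac12,\frac12)^d$. We assume that the profiles of the initial potential $\psi_0$ in the cells $i+Q$, $i\in\mathbb Z^d$, are independent and identically distributed. The weight of a cell is
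\begin{equation}
U_i=\int_{i+Q}e^{\psi_0(y)/2\nu}\,dy\in(0,\infty),\qquad U=U_0 .
\end{equation}
For \emph{flat cells}, in each of which $\psi_0$ is constant, $\ln U=\psi_0/2\nu$. We always assume that $U$ is not constant and that $\av{(\ln_+U)^{d/2}}<\infty$. The second condition ensures that the solution exists.

After adding a constant to $\psi_0$, we have for some $\theta>0$
\begin{equation}\label{theta}
\Prob(U\le1)\ge\theta,\qquad \Prob(U\ge1+\theta)\ge\theta .
\end{equation}
For flat cells with a given law of $\psi_0$, one $\theta$ serves for all $\nu\le1$. In Sections 2 and 3 the constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $d$ and $\theta$. The sign $\sim$ means that a ratio tends to one, and $u\wedge v=\min(u,v)$.

Put $\e=(4\nu t)^{-1/2}$, $n=(4\pi\nu t)^{d/2}$ and $z=\e x$. We take $\e$ small. The Hopf--Cole solution of (\ref{kpz}) is
\begin{equation}
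\psi=2\nu\ln\frac{Z}{n},\qquad Z(z)=\sum_iW_i(z),\qquad
W_i(z)=\int_{i+Q}e^{-|z-\e y|^2+\psi_0(y)/2\nu}\,dy .
\end{equation}
We define the energy and the Reynolds number by
\begin{equation}
E(t)=\int_Q\av{{\bf v}^2(x,t)}\,dx,\qquad \Rey(t)=\frac{tE(t)}{2\nu d}.
\end{equation}

\subsection{Characteristics of a single cell}

Introduce
\[
\kappa(\lambda)=-\ln\av{e^{-\lambda U}},\qquad D=\kappa-\lambda\kappa',\qquad
I_rf(\lambda)=\frac1{\Gamma(r)}\int_0^\infty f(\lambda e^{-s})s^{r-1}ds .
\]
The function $\kappa$ is concave, and both $\kappa$ and $D$ increase from $0$. We have $I_rI_{r'}=I_{r+r'}$ and $I_{d/2}f(\lambda)=\pi^{-d/2}\int f(\lambda e^{-|z|^2})dz$. Set
\begin{equation}
\Psi=I_{d/2}\kappa,\quad J=I_{d/2}D=\Psi-\lambda\Psi',\quad
G=I_1\Psi,\quad K=I_1J=G-\Psi .
\end{equation}
Concavity gives $\Psi\ge\kappa$. We compare these functions with
\[
\ell(\lambda)=\av{\lambda U\wedge1},\qquad S(\lambda)=\av{(\lambda U\wedge1)^2}.
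\]
Clearly $\ell\le C\kappa$, $\ell^2\le S$, and $S(s\lambda)\le s^2S(\lambda)$ for $s\ge1$. For $r=d/2$ and $r=d/2+1$, direct integration gives
\begin{equation}\label{logs}
I_r\ell\asymp\av{(\lambda U\wedge1)(1+\ln_+\lambda U)^r},\qquad
I_rS\asymp\av{(\lambda U\wedge1)^2(1+\ln_+\lambda U)^r}.
\end{equation}

\begin{lemma}\label{L1}
For $\lambda\le1$ we have $\kappa\asymp\ell$ and $D\asymp S\ge\theta\lambda^2$. Hence $J\asymp I_{d/2}S\ge cS$.
\end{lemma}

\begin{proof}
Since $\av{e^{-\lambda U}}\ge\theta/e$, we have $\kappa\asymp\av{1-e^{-\lambda U}}\asymp\ell$. The bound $S\ge\theta\lambda^2$ follows from (\ref{theta}). With $\varrho=e^{\kappa-\lambda U}$, the quantity $D=\av{\varrho\ln\varrho}$ is a relative entropy. Therefore
\begin{equation}\label{entropy}
\Var(e^{-\lambda U/2})\le\av{(\sqrt\varrho-1)^2}\le D\le\Var\varrho\le C\Var(e^{-\lambda U})\le CS .
\end{equation}
Let $U'$ be an independent copy of $U$. On the event $U'\le1$, $U\ge1+\theta$ we have $e^{-\lambda U'/2}-e^{-\lambda U/2}\ge c(\lambda U\wedge1)$. So the left side of (\ref{entropy}) is at least $c\av{(\lambda U\wedge1)^2;U\ge1+\theta}\ge c\theta S$.
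\end{proof}

Thus $\Psi$ is finite, and $G,K$ are finite when
\begin{equation}\label{mom}
\av{(\ln_+U)^{1+d/2}}<\infty .
\end{equation}
Under (\ref{mom}) we put $\cK=K\circ\Psi^{-1}$ and
\begin{equation}\label{R}
\cR(n)=n\int_0^\infty Je^{-n\Psi}\frac{d\lambda}\lambda
=n\int_0^\infty \Psi e^{-n\Psi}\frac{d\lambda}\lambda-1
=n\int_0^\infty e^{-nw}\,d\cK(w).
\end{equation}

\begin{lemma}\label{L2}
For $x\ge1$ and $w\le\Psi(1)$ we have $\cK(xw)\le Cx^C\cK(w)$. For $n\ge C$,
\[
\cR(n)\asymp n\cK(1/n),\qquad \cR(n/4)\le C\cR(n),\qquad \cR(n)\ge c/n .
\]
\end{lemma}

\begin{proof}
The functions $\lambda\Psi'$, $\Psi$, $G$ are the images of $\lambda\kappa'\ge0$ under $I_{d/2}$, $I_{d/2+1}$, $I_{d/2+2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\frac{d\ln G}{d\ln\Psi}=\frac{\Psi^2}{G\lambda\Psi'}\le1+\frac2d .
\end{equation}
Let $\lambda\le1$. Lemma~\ref{L1} and the bound on $S(s\lambda)$ give $J\le CK$. We claim that $d\ln K/d\ln\Psi=J\Psi/(K\lambda\Psi')$ is bounded. If $J\le\Psi/2$, it is at most $2J/K$. Otherwise $G\le K+2J\le CK$, and we use $J\le\Psi$ and (\ref{CS}). This proves the first assertion for $xw\le\Psi(1)$.

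By (\ref{logs}), for $\lambda\le1$,
\begin{equation}\label{PK}
\Psi\le C(\ell+I_{d/2}S)\le C(\sqrt K+K).
\end{equation}
As $K(1)\ge c$, this gives $G(1)\le CK(1)$. Then $K\le G$ and (\ref{CS}) extend the assertion to $xw>\Psi(1)$. The remaining claims follow from $\Psi(1)\ge c$, from $\cR(n)=n\int_0^\infty\cK(x/n)e^{-x}dx$, and from (\ref{PK}).
\end{proof}

\section{Distribution of the potential and evolution of the energy}

\subsection{Distribution of the potential}

Fix $\lambda>0$ and write $u=\lambda U$. Then
\[
X(z):=\lambda W_0(z)=u\int e^{-|z-\eta|^2}\mu(d\eta),
\]
where $\mu$ is a random probability measure on the ball $|\eta|\le\delta=\e\sqrt d/2$. Put $\varphi=\av{1-e^{-X}}$ and $k(\lambda,z)=-\ln(1-\varphi)$. By independence,
\[
\Phi(\lambda,z):=-\ln\av{e^{-\lambda Z(z)}}=\sum_ik(\lambda,z-\e i).
\]

\begin{lemma}
Uniformly in $z$,
\begin{align}
\Phi&=(1+O(\e))\,n\Psi(\lambda)&&(\lambda>0),\label{Phi}\\
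\Phi-\lambda\partial_\lambda\Phi&=(1+O(\e))\,nJ(\lambda)&&(0<\lambda\le1).\label{PhiJ}
\end{align}
\end{lemma}

\begin{proof}
Let $f\ge0$ be nonincreasing, with $f(r)=f(0)$ for $r<0$. Suppose that $f(|z|+\delta)\le F(z)\le f(|z|-\delta)$. Then $\e^d\sum_iF(z-\e i)$ lies between the two integrals $\int f(|z|\pm2\delta)dz$. In polar coordinates one sees that these differ from $\int f(|z|)dz$ by at most
\[
C\e\Big(f(0)+\int f(|z|)dz\Big).
\]
Now $ue^{-(|z|+\delta)^2}\le X\le ue^{-(|z|-\delta)_+^2}$. We may therefore take $F=k$ and $f(r)=\kappa(\lambda e^{-r^2})$, $r\ge0$. Since $\kappa\le\Psi$, we obtain (\ref{Phi}).

Next,
\begin{equation}\label{split}
k-\lambda\partial_\lambda k=\frac{\av{1-(1+X)e^{-X}}}{1-\varphi}
-\Big[\frac{\varphi}{1-\varphi}+\ln(1-\varphi)\Big].
\end{equation}
The first fraction and the bracket are both nonnegative and increasing in $X$. For $\lambda\le1$ and $X=ue^{-r^2}$, each is at most $CS(\lambda e^{-r^2})$. We apply the same comparison to each. The error is at most $C\e n(S+I_{d/2}S)\le C\e nJ$.
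\end{proof}

Letting $\lambda\to0$ in (\ref{Phi}) shows that $Z$ is finite almost surely. Let $\zeta$ be an independent variable with $\Prob(\zeta\le x)=\exp(-e^{-x})$. Then (\ref{Phi}) reads
\begin{equation}\label{law}
\Prob(\ln Z+\zeta\le h)=\exp[-(1+O(\e))\,nN(h)],\qquad N(h):=\Psi(e^{-h}).
\end{equation}

\subsection{The energy law}

\begin{theorem}\label{T1}
Assume (\ref{theta}) and (\ref{mom}). There is a constant $C$, depending only on $d$ and $\theta$, such that for $\nu t\ge C$
\begin{equation}\label{main}
\left|\frac{tE(t)}{2\nu d\,\cR\big((4\pi\nu t)^{d/2}\big)}-1\right|\le\frac{C}{\sqrt{\nu t}} .
\end{equation}
\end{theorem}

The error is relative even though $\cR(n)$ can be as small as $1/n$. The second expression in (\ref{R}) then involves an almost complete cancellation, so (\ref{Phi}) alone is not enough.

\begin{proof}
Derivatives are taken in $z$, and a bar denotes the average over $z\in\e Q$.

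\emph{Step 1: an exact formula.}
Let $g$ be the mean of $|z-\e y|^2$ under the density $Z^{-1}e^{-|z-\e y|^2+\psi_0(y)/2\nu}$. Then $|\nabla\ln Z|^2\le4g$ and $\sum_i|\Delta W_i|\le(4g+2d)Z$. By Jensen's inequality $g\le2\ln(\tilde Z/Z)$, where $\tilde Z$ is $Z$ at the same $x$ and at time $2t$. The identities
\[
\ln(1+Z)=\int_0^\infty e^{-\lambda}(1-e^{-\lambda Z})\frac{d\lambda}\lambda,\qquad
\ln(1+Z^{-1})=\int_0^\infty(1-e^{-\lambda})e^{-\lambda Z}\frac{d\lambda}\lambda,
\]
together with (\ref{Phi}), $G(1)<\infty$ and $\Psi\ge c(\ln_+\lambda)^{d/2}$, show that $\av{|\ln Z|}$ is bounded in $z$. So $\av g$ is bounded, which justifies the interchanges below.

Since $\av{\nabla\ln Z}$ is periodic, $\overline{\av{\Delta\ln Z}}=0$. Writing $1/Z=\int_0^\infty e^{-\lambda Z}d\lambda$, we get
\begin{equation}\label{exact}
2d\,\Rey=\overline{\av{|\nabla\ln Z|^2}}=\overline{\av{\Delta Z/Z}}
=\int_0^\infty\overline{\Omega e^{-\Phi}}\,\frac{d\lambda}\lambda,
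\end{equation}
where
\[
\Omega=\sum_i\omega(\lambda,z-\e i),\qquad
\omega=\frac{\av{e^{-X}\Delta X}}{1-\varphi},\qquad
\overline\Omega=\e^{-d}\int\omega\,dz .
\]
We shall use the bound, valid for each realization,
\begin{equation}\label{path}
\int(1+|z|^2)Xe^{-X}dz\le C(u\wedge1)(1+\ln_+u)^{d/2}.
\end{equation}
The ball $|z|\le1$ contributes at most $C(u\wedge1)$. Outside it, $|z|^2X\le-z\cdot\nabla X$ once $\delta\le1/2$. Hence $|z|^2Xe^{-X}\le-z\cdot\nabla(1-e^{-X})$ there. Integration by parts bounds the rest by $C(u\wedge1)+C\int(1-e^{-X})dz$, which gives (\ref{path}).

\emph{Step 2: the mean of $\Omega$ for $\lambda\le1$.}
We have
\[
\Delta X=-2dX-2z\cdot\nabla X+2V,\qquad V=u\int\eta\cdot\nabla e^{-|z-\eta|^2}\mu(d\eta).
\]
The first two terms contribute $-2d\lambda\partial_\lambda k-2z\cdot\nabla k$ to $\omega$. Thus
\[
\int\omega\,dz=2d\int(k-\lambda\partial_\lambda k)\,dz+2\int\frac{\av{Ve^{-X}}}{1-\varphi}\,dz .
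\]
On the event $u\le1$ we use $\int V\,dz=0$, $|V|\le C\e ue^{-|z|^2/2}$ and
\begin{equation}\label{near1}
\left|\frac{e^{-X}}{1-\varphi}-1\right|\le C(u+\ell).
\end{equation}
This event contributes $O(\e S)$ to the last integral. On the event $u>1$ we use $|V|\le C\e(1+|z|)X$, (\ref{path}) and (\ref{logs}), and obtain $O(\e I_{d/2}S)$. By Lemma~\ref{L1} and the average of (\ref{PhiJ}),
\begin{equation}\label{mean}
\overline\Omega=(1+O(\e))\,2d\,nJ .
\end{equation}

\emph{Step 3: the size of $\Omega$ for $\lambda\le1$.}
By (\ref{near1}), the event $u\le1$ contributes $\av{\Delta X;u\le1}+O(Se^{-|z|^2/2})$ to $\omega$. Poisson summation gives $|\sum_i\Delta e^{-|z-\e i|^2}|\le Ce^{-1/\e^2}$ for every $z$. So this event contributes $O(e^{-1/\e^2}\ell+nS)$ to $\Omega$.

The event $u>1$ has probability at most $S$. We always have $e^{-X}\Delta X\ge-2d$, and $\Delta X\ge0$ when $|z|\ge\sqrt d+1$. So this event contributes at least $-CnS$ to $\Omega$. We have now bounded the negative part of $\Omega$, and (\ref{mean}) yields
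\begin{equation}\label{abs}
\overline{|\Omega|}\le CnJ+Ce^{-1/\e^2}\Psi .
\end{equation}

\emph{Step 4: integration over $\lambda$.}
By (\ref{Phi}), $|e^{-\Phi}-e^{-n\Psi}|\le C\e e^{-n\Psi/4}$. In view of (\ref{mean}), (\ref{abs}) and (\ref{R}), the parts of (\ref{exact}) and of $2d\cR(n)=2dn\int Je^{-n\Psi}d\lambda/\lambda$ with $\lambda\le1$ differ by at most
\[
C\e\big[\cR(n/4)+e^{-1/\e^2}(1+\cR(n/4))\big].
\]
For $\lambda>1$ we have $(1-\varphi)^{-1}\le e^\kappa\le e^\Psi$, so (\ref{path}) and (\ref{logs}) give $\overline{|\Omega|}\le Cn\Psi e^\Psi$. Also $J\le\Psi$ and $\Psi\ge c$. Both parts with $\lambda>1$ are therefore at most
\[
C\int_1^\infty n\Psi e^{-n\Psi/2}\frac{d\lambda}\lambda\le Ce^{-cn}(1+\cR(n/4)).
\]
By Lemma~\ref{L2}, all these errors are $O(\e\cR(n))$.
\end{proof}

Since $\cR(n)\ge c/n$ and $\cR(n)/n$ decreases, at large times the energy always lies between constant multiples of $t^{-1-d/2}$ and $t^{-1+d/2}$.

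\section{The self-similar regimes at finite viscosity}

We now fix $\nu$ and the initial law, on which constants may depend. We distinguish three classes.
\begin{itemize}
\item[(a)] \emph{Fr\'echet class}, $\gamma>d/2$: $\Prob(\ln U>h)$ varies regularly with index $-\gamma$.
\item[(b)] \emph{Long-tailed Gumbel class}: for some function $\sigma(h)\to\infty$ and all $x$,
\[
\Prob(\ln U>h+x\sigma(h))/\Prob(\ln U>h)\to e^{-x}\qquad(h\to\infty).
\]
\item[(c)] \emph{L\'evy class}, $0<\alpha\le2$: $\av{(U\wedge u)^2}$ varies regularly with index $2-\alpha$ as $u\to\infty$. Equivalently, $U$ is attracted to an $\alpha$-stable law.
\end{itemize}

\begin{theorem}\label{T2}
The following are equivalent.
\begin{itemize}
\item[(i)] After some centering and scaling, $\psi(0,t)$ has a nondegenerate limit law as $t\to\infty$.
\item[(ii)] $U$ belongs to one of the classes (a), (b), (c).
\end{itemize}
In that case the rescaled potential and velocity converge jointly, in finite-dimensional distributions in space and time, to the self-similar field (\ref{maxfield}) or (\ref{levyfield}) and its velocity. If $\av{(\ln_+U)^q}<\infty$ for some $q>1+d/2$, then (i) and (ii) are also equivalent to
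\begin{itemize}
\item[(iii)] $E(t)$ varies regularly, with some index $-p$, and $\Rey(t)$ has a limit in $[0,\infty]$.
\end{itemize}
The exponent and the limit are as follows.
\begin{center}
\begin{tabular}{lcc}
class & $p$ & $\lim\Rey$\\ \hline
Fr\'echet & $2(\gamma-d)/(2\gamma-d)$ & $\infty$\\
long-tailed Gumbel & $1$ & $\infty$\\
L\'evy, $0<\alpha<1$ & $1$ & $1/\alpha-1$\\
L\'evy, $1\le\alpha\le2$ & $1+d(\alpha-1)/2$ & $0$
\end{tabular}
\end{center}
\end{theorem}

The proof occupies Sections 4.1--4.4. We use the classical limit theorems for sums and maxima, the convergence of types, and Karamata's theorems \cite{Fe,BGT,Re}. In particular, by (\ref{R}) and Karamata's Tauberian theorem, $\cR$ varies regularly with index $\xi\le1$ if and only if $\cK$ does so at $0$ with index $1-\xi$. In that case
\begin{equation}\label{taub}
\Rey\sim\cR(n)\sim\Gamma(2-\xi)\,n\cK(1/n).
\end{equation}

\subsection{Reformulation of the tail conditions}

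In the variable $h=-\ln\lambda$ we have $I_rf(h)=\Gamma(r)^{-1}\int_0^\infty f(h+s)s^{r-1}ds$.

\begin{lemma}\label{L4}
Let $f>0$ be nonincreasing, let $2r$ be a positive integer, and let $F=I_rf$ be finite. Let $\xi\ge0$ and $\sigma=\sigma(h)>0$. As $h\to\infty$,
\begin{equation}\label{dom}
F(h+x\sigma)/F(h)\to(1+\xi x)^{-1/\xi}\qquad(1+\xi x>0)
\end{equation}
holds if and only if $f(h+x\sigma)/f(h)\to(1+\xi x)^{-1/\xi-r}$ on the same range. For $\xi=0$ both limits mean $e^{-x}$, and then $F\sim\sigma^rf$.
\end{lemma}

\begin{proof}
Assume the condition on $f$. The standard bound for such tails is $f(h+x\sigma)/f(h)\le C(1+x)^{-s}$ for large $h$, $x\ge0$ and any fixed $s<1/\xi+r$ \cite{BGT,Re}. Dominated convergence gives (\ref{dom}) and the last assertion.

Conversely, put $f_h(x)=\sigma^rf(h+x\sigma)/F(h)$, so that $I_rf_h$ is the left side of (\ref{dom}). The monotone functions $f_h$ are locally bounded, because $I_rf_h(x-s)\ge cs^rf_h(x)$. The part $s\ge M$ of the integral $I_rf_h(x)$ is at most $CI_rf_h(x+M/2)$, whose limit is small for large $M$. Hence every Helly limit $f_*$ satisfies $I_rf_*=(1+\xi x)^{-1/\xi}$.

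This equation determines $f_*$ almost everywhere. Indeed, differentiation recovers either $f_*$ or $I_{1/2}f_*$. In the second case, applying $I_{1/2}$ twice to $f_*(\cdot)-f_*(\cdot+s)\ge0$ recovers $\int_x^{x+s}f_*$. So $f_h$ converges to a positive multiple of $(1+\xi x)^{-1/\xi-r}$.
\end{proof}

Regular variation at $\lambda=0$ with index $\alpha>0$ is the case $\xi=0$, $\sigma=1/\alpha$. We obtain two criteria.

\medskip\noindent
{\bf(A)} \emph{$U$ is in class (a) or (b) if and only if $N$ satisfies (\ref{dom}) with $\sigma\to\infty$. Here $\xi=1/(\gamma-d/2)$ in class (a), and $\xi=0$ in class (b).}

Indeed, Lemma~\ref{L4} transfers the condition from $N$ to $\kappa(e^{-h})$. If either $\kappa$ or the tail of $U$ varies slowly, then $\kappa(e^{-h})\sim\Prob(\ln U>h)$ by the Tauberian theorem. This applies in both directions because $\sigma\to\infty$.

\medskip\noindent
{\bf(B)} \emph{$U$ is in class (c) if and only if one of $D,J,K$ varies regularly at $0$ with index $\alpha>0$.}

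Lemma~\ref{L4} reduces this to $D$, and $D\ge c\lambda^2$ forces $\alpha\le2$. If $\av{U^2}<\infty$, then $D\sim\frac12\lambda^2\Var U$. Otherwise $\lambda^2=o(S)$, and the inequality $\ell\le\lambda M+(S\Prob(U>M))^{1/2}$ gives $\ell^2=o(S)$. Then (\ref{split}), with $X=\lambda U$, yields
\begin{equation}\label{Dtail}
D\sim\av{1-(1+\lambda U)e^{-\lambda U}}=\lambda^2\int_0^\infty e^{-\lambda u}u\Prob(U>u)\,du .
\end{equation}
Since $\av{(U\wedge u)^2}=2\int_0^us\Prob(U>s)ds$, the Tauberian theorem proves (B).

\subsection{Long tails: Fr\'echet and Gumbel classes}

The scale of the maximum of $M$ copies of $\ln U$ tends to infinity and varies regularly in $M$ with index $1/\gamma<2/d$. Here $\gamma=\infty$ in class (b). We can therefore choose $L=L(t)\to\infty$ so that $a=\e^2L^2$ is asymptotic to this scale at $M=L^d$.

With the usual centering $b$, the points $(i/L,(\ln U_i-b)/a)$ converge to a Poisson process $(y_j,h_j)$. Its mean number of points above height $h$, per unit volume, is $\Pi(h)=(1+h/\gamma)^{-\gamma}$, or $e^{-h}$ in class (b). We claim that
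\begin{equation}\label{maxfield}
\frac1a\left[\frac{\psi(Lx,\tau t)}{2\nu}+\ln n-b\right]\longrightarrow
\max_j\left(h_j-\frac{|x-y_j|^2}\tau\right).
\end{equation}

For $h>-\gamma$, dominated convergence as in Lemma~\ref{L4} gives
\[
\tau^{d/2}nN(b+ah)=L^d\int\kappa\big(e^{-b-a(h+|y|^2/\tau)}\big)dy\to\int\Pi(h+|y|^2/\tau)\,dy .
\]
The last integral tends to infinity as $h\downarrow-\gamma$. By (\ref{law}) and $a\to\infty$, (\ref{maxfield}) holds in law at each single point $(x,\tau)$. Now take a joint subsequential limit of the point process and of finitely many left sides. Since $Z\ge W_i$ for every $i$, each limit is at least the corresponding right side. The two have the same law, so they are equal almost surely. This proves (\ref{maxfield}).

Both sides become convex in $x$ when $|x|^2/\tau$ is added, and the limit is almost surely differentiable at a given point. Hence the gradients converge too.

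For the energy, the moment condition of Theorem~\ref{T2} gives $\xi<1$. By (A) and dominated convergence, $G(e^{-h})=\int_h^\infty N\sim\sigma N/(1-\xi)$. Since $\sigma\to\infty$, we have $K\sim G$. As a function of $w=N(h)$, the scale $\sigma$ varies regularly with index $-\xi$. Therefore (\ref{taub}) gives
\begin{equation}
\Rey\sim\Gamma(1-\xi)\,\sigma(h_n)\to\infty,\qquad nN(h_n)=1,
\end{equation}
and $p=1-\xi d/2$. These are the first two rows of the table.

For example, flat cells with $\Prob(\psi_0>H)\sim(H_*/H)^\gamma$ and $\gamma>1+d/2$ give
\[
E\sim d\,\xi\,\Gamma(1-\xi)\frac{H_s}t,\qquad
H_s^{\gamma-d/2}=(2\pi t)^{d/2}H_*^\gamma\frac{\Gamma(\gamma-d/2)}{\Gamma(\gamma)} .
\]
The tail $\exp[-(H/H_*)^\beta]$ with $\beta<1$ gives $E\sim\frac{dH_*}{\beta t}(\frac d2\ln t)^{1/\beta-1}$. In both cases the viscosity drops out, even from the constant.

\subsection{Exponential and lighter tails: L\'evy class}

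Define $A(t)$ by $S(1/A)=\e^d$. Put $m=\av{U;U\le A}$ and $\rho=\e^dA/m$. By Karamata's theorem,
\[
\rho\to\rho_\alpha=\frac{2(1-\alpha)_+}{\alpha(2-\alpha)} .
\]
For boxes $B$, the sums $A^{-1}\sum_{\e i\in B}(U_i-m)$ converge jointly to $\mathcal M_\alpha(B)$, where $\mathcal M_\alpha$ is a homogeneous $\alpha$-stable white noise. With $g_\tau(x)=(\pi\tau)^{-d/2}e^{-|x|^2/\tau}$, we claim that
\begin{equation}\label{levyfield}
\frac1\rho\left[\frac{\psi(x/\e,\tau t)}{2\nu}-\ln m\right]\longrightarrow
\begin{cases}
\rho_\alpha^{-1}\ln\big(1+\rho_\alpha\,g_\tau*\mathcal M_\alpha(x)\big),&\alpha<1,\\
g_\tau*\mathcal M_\alpha(x),&\alpha\ge1 .
\end{cases}
\end{equation}
For $\alpha<1$, the measure $dy+\rho_\alpha\mathcal M_\alpha(dy)$ is a positive stable measure, so the logarithm is defined.

To prove (\ref{levyfield}), let $M_i(f)=\int_{i+Q}f(\e y)e^{\psi_0(y)/2\nu}dy$ and
\[
\Xi(f)=A^{-1}\sum_i\big[M_i(f)-\av{M_i(f);U_i\le A}\big].
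\]
Let $f_i$ be the supremum of $|f|$ on $\e(i+Q)$, and split each $M_i(f)$ according to whether $U_i\le A$. The centered part of $\Xi(f)$ has variance at most $\e^d\sum f_i^2$. For $0<s<\alpha\wedge1$, the other part has $s$-th absolute moment at most
\[
\av{(U/A)^s;U>A}\sum_if_i^s\le C\e^d\sum_if_i^s .
\]
Here we used $\Prob(U>u)\le S(1/u)$ and the regular variation of $S$. These two bounds allow us to approximate a Schwartz function by step functions, uniformly in large $t$. Hence $\Xi(f)\to\int f\,d\mathcal M_\alpha$, jointly for finitely many Schwartz functions.

By Poisson summation, $\sum_i\av{M_i(f);U_i\le A}=m\e^{-d}\int f+o(A)$. Consequently
\[
e^{\psi(x/\e,\tau t)/2\nu}=m\big[1+\rho\,\Xi(g_\tau(x-\cdot))+o(\rho)\big],
\]
which gives (\ref{levyfield}). Taking for $f$ the derivatives of $g_\tau(x-\cdot)$ gives the gradients. This completes the proof that (ii) implies (i) and the convergence of the fields.

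For the energy we use (B) and the identity $\kappa(\lambda)/\lambda=\kappa(1)+\int_\lambda^1D(s)s^{-2}ds$. If $\alpha<1$, then $\kappa\sim D/(1-\alpha)$. If $\alpha\ge1$, then $\kappa/\lambda$ varies slowly and $D=o(\kappa)$. Lemma~\ref{L4} gives $K\sim\alpha^{-1-d/2}D$ and $\Psi\sim(\alpha\wedge1)^{-d/2}\kappa$. So $\cK$ has index $\max(\alpha,1)$, and (\ref{taub}) yields
\begin{equation}\label{ReL}
\Rey\to\frac1\alpha-1\quad(\alpha<1),\qquad
\Rey\sim\frac{\Gamma(\alpha)}{\alpha^{d/2}}\,nD(\lambda_n)\to0\quad(\alpha\ge1),
\end{equation}
where $n\kappa(\lambda_n)=1$. This completes the table and the proof that (ii) implies (iii).

Consider flat cells with $\Prob(\psi_0>H)\sim c_0e^{-H/H_*}$, and put $\alpha_0=2\nu/H_*$. From (\ref{Dtail}) and (\ref{ReL}),
\begin{equation}\label{exp}
E(t)\sim\frac{2\nu d}t\times
\begin{cases}
1/\alpha_0-1,&\alpha_0<1,\\
1/\ln n,&\alpha_0=1,\\
c_0\Gamma(\alpha_0)\Gamma(2-\alpha_0)\,\alpha_0^{-d/2}\av U^{-\alpha_0}n^{1-\alpha_0},&1<\alpha_0<2,\\
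c_02^{-d/2}\av U^{-2}n^{-1}\ln n,&\alpha_0=2,\\
2^{-1-d/2}\av U^{-2}(\Var U)\,n^{-1},&\alpha_0>2 .
\end{cases}
\end{equation}
The last line holds whenever $\av{U^2}<\infty$. This includes bounded potentials and stretched exponential tails with $\beta>1$.

For $1<\alpha_0<2$, the square of the typical velocity is of order $(\nu\e\rho)^2\propto t^{-1-d(\alpha_0-1)/\alpha_0}$. This is much smaller than $E\propto t^{-1-d(\alpha_0-1)/2}$. The energy is therefore carried by events of vanishing probability, and the scaling of the limit field does not give its decay rate.

\subsection{Absence of other classes}

\paragraph{Proof that (iii) implies (ii).}
By Theorem~\ref{T1} and (\ref{taub}), $\cK$ varies regularly with some index $1-\xi$, and $\cK(w)/w\to R\in[0,\infty]$ as $w\to0$. The moment condition gives $N(h)\le Ch^{-s}$ for $h\ge1$, with $s=q-d/2>1$. So for small $w$
\[
\cK(w)\le\int_0^\infty(w\wedge Ch^{-s})\,dh\le Cw^{1-1/s},
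\]
and $\xi<1$.

If $R<\infty$, then $\lambda G'/G=\Psi/G\to1/(1+R)$. Thus $G$ and $\Psi$ vary regularly with a positive index. So does $K=\cK\circ\Psi$, and (B) applies.

If $R=\infty$, then $\xi\ge0$ and $G\sim K$. Regard $h$ and $G$ as functions of $w=N(h)$. Then $dh=-dG/w$, and integration by parts gives
\[
\frac{h(xw)-h(w)}{\sigma}\to\frac{x^{-\xi}-1}\xi,\qquad \sigma=(1-\xi)\frac{G}{w}\to\infty .
\]
For $\xi=0$ the limit is $-\ln x$. Inverting, we find that $N$ satisfies (\ref{dom}), and (A) applies.

\paragraph{Proof that (i) implies (ii).}
We label time by the real parameter $n$ and take $z=0$. Suppose that $(\ln Z_n-b_n)/a_n$ converges in law to a nondegenerate $Y$. We may assume that $a_n$ is continuous in $n$. Indeed, with primes denoting independent copies, the equation
\[
\av{e^{-|\ln Z_n-\ln Z_n'|/a}}=\av{e^{-|Y-Y'|}}
\]
has for large $n$ a unique root $a$, which is continuous in $n$ and asymptotic to $a_n$.

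\emph{Step 1: $a_n$ has a limit in $[0,\infty]$.}
Suppose not, and take any $a$ strictly between the lower and upper limits. Put $\Lambda(s)=-\ln\av{\exp(-se^{aY})}$. Let $n_j\to\infty$ with $a_{n_j}=a$, and let $c_j\to c\ge1$. By (\ref{Phi}), $n_j\Psi(se^{-b_{n_j}})\to\Lambda(s)$. Hence $e^{-b_{n_j}}Z_{c_jn_j}$ converges to a variable with Laplace exponent $c\Lambda$, which is positive, finite and not constant. By the convergence of types, this variable has the law of $B(c)e^{\tilde a(c)Y}$, and $a_{c_jn_j}\to\tilde a(c)$. The positive numbers $B(c)$ and $\tilde a(c)$ do not depend on the sequences, and $\tilde a(1)=a$.

Choose $m_j\to\infty$ with $a_{m_j}\ge a'>a$. Let $n_j$ be the last time before $m_j$ at which $a_n=a$. Then $n_j\to\infty$, and $\liminf m_j/n_j>1$ because $\tilde a(1)=a$. Since $a_n\ge a$ on $[n_j,m_j]$, we get $\tilde a(c)\ge a$ for all $c\ge1$ close to $1$. Downward crossings give the opposite inequality.

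Thus $c\Lambda(s)=\Lambda(B(c)s)$ for such $c$. The function $B(c)=\Lambda^{-1}(c\Lambda(1))$ is smooth, and differentiation at $c=1$ shows that $\Lambda=Cs^\alpha$, necessarily with $0<\alpha<1$. So $e^{aY}$ is a positive stable variable, and
\[
\av{e^{-saY}}=C^{-s/\alpha}\,\frac{\Gamma(1+s/\alpha)}{\Gamma(1+s)},\qquad s>-\alpha .
\]
It follows that $s_0:=\sup\{s:\av{e^{sY}}<\infty\}=\alpha a$ and $\Var Y=\frac{\pi^2}6(s_0^{-2}-a^{-2})$. The law of $Y$ therefore determines $a$. But $a$ was an arbitrary point of an interval, which is a contradiction.

\emph{Step 2: $a_n\to\infty$.}
By (\ref{law}), $\exp[-nN(b_n+a_nx)]\to\Prob(Y\le x)$ at continuity points. So the distribution function $e^{-N}$ lies in a domain of attraction for maxima. Its upper endpoint is infinite and its scale diverges. By Gnedenko's theorem, $N$ satisfies (\ref{dom}) with $\xi\ge0$ and $\sigma\to\infty$, and (A) applies.

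\emph{Step 3: $a_n\to a\in(0,\infty)$.}
We use the following fact \cite[VIII.8]{Fe}. If $f$ is monotone, $\lambda_n\to0$, and $nf(s\lambda_n)$ has a finite positive limit for all $s>0$, then that limit is $Cs^\alpha$ and $f$ varies regularly at $0$ with index $\alpha$. Here $n\Psi(se^{-b_n})\to\Lambda(s)$, so $\Psi$ varies regularly with an index $\alpha\in(0,1)$. By concavity $J\sim(1-\alpha)\Psi$, and (B) applies.

\emph{Step 4: $a_n\to0$.}
Now put $\lambda_n=e^{-b_n}/a_n$. Then $Y_n:=\lambda_nZ_n-1/a_n$ converges in law to $Y$. Let $\lambda=\lambda_n\wedge1$ and $X_i=\lambda W_i$. The sums $\sum_i(X_i-X_i')$ are tight, so their characteristic functions exceed $1/2$ on a fixed interval around $0$. On that interval $\sum_i\av{1-\cos s(X_i-X_i')}\le\ln2$. Integration in $s$ gives
\[
\sum_i\av{(X_i-X_i')^2\wedge1}\le C .
\]
As in (\ref{entropy}), the $i$-th term of $\Phi-\lambda\partial_\lambda\Phi$ is at most $C\Var(e^{-X_i})$. Hence $nJ(\lambda)\le C$ by (\ref{PhiJ}). It follows that $\lambda_n\to0$. By Lemma~\ref{L1}, $nJ(s\lambda_n)$ is bounded for each $s$.

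Let $\tilde Y_n=\lambda_nZ_n-\Phi(\lambda_n)$. Then
\[
\ln\av{e^{-s\tilde Y_n}}=s\Phi(\lambda_n)-\Phi(s\lambda_n)
=s\int_1^s(\Phi-\lambda\partial_\lambda\Phi)(r\lambda_n)\frac{dr}{r^2}.
\]
This vanishes at $s=1$ and is bounded in $n$ for each $s>1$. So the variables $e^{-\tilde Y_n}$ have mean one and are uniformly integrable. As $Y_n$ is tight, the constants $\tilde Y_n-Y_n$ must be bounded. Therefore $\ln\av{e^{-sY_n}}$ converges, with its derivative, to $\Upsilon(s)=\ln\av{e^{-sY}}$ for every $s>0$. By (\ref{PhiJ}),
\[
nJ(s\lambda_n)\to s\Upsilon'(s)-\Upsilon(s).
\]
The limit is a relative entropy. It is positive because $Y$ is not constant, and it tends to $0$ as $s\to0$ by dominated convergence. By the fact quoted in Step 3, $J$ varies regularly with a positive index, and (B) applies. This completes the proof of Theorem~\ref{T2}. \qed

\subsection{Gaussian cells: crossover to linear decay}

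The uniformity in Theorem~\ref{T1} lets $\nu$ vary with $t$. Take flat cells with a centered Gaussian potential of variance $\sigma_0^2$. Let $s=\sigma_0/2\nu\to\infty$ and $\ln n=\Theta s^2$, with $\Theta>0$ fixed. Condition (\ref{theta}) holds with $\theta=1/4$. We show that
\begin{equation}\label{cross}
\begin{aligned}
\Rey&\to(2\Theta)^{-1/2}-1,&&\Theta<1/2,\\
s^{-2}\ln\Rey&\to-\tfrac12(\Theta-\tfrac12)^2,&&1/2\le\Theta\le3/2,\\
s^{-2}\ln\Rey&\to1-\Theta,&&\Theta\ge3/2 .
\end{aligned}
\end{equation}

Suppose that $h/s^2\to\alpha\in(0,1)$. The ratio $\Prob(\ln U>h+x)/\Prob(\ln U>h)$ tends to $e^{-\alpha x}$. By log-concavity it is at most $e^{-\alpha_sx}$ for all real $x$, where $\alpha_s\to\alpha$. Dominated convergence gives $N(h)\asymp\Prob(\ln U>h)$ and $G/\Psi\to1/\alpha$ at $\lambda=e^{-h}$. For $\Theta<1/2$, the root of $N(h)=x/n$ therefore has $\alpha=\sqrt{2\Theta}$, and $n\cK(x/n)\to x(1/\alpha-1)$. Lemma~\ref{L2} lets us integrate this against $e^{-x}dx$, which gives the first line.

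For $\Theta\ge1/2$, take $\lambda=1/(n\av U)=e^{-(\Theta+1/2)s^2}$. Then $\ell\ge\lambda\av{U;U\le1/\lambda}\ge1/(2n)$ and $\Psi\le\lambda\av U=1/n$. By Lemmas~\ref{L1} and~\ref{L2}, $\Rey\asymp nI_{d/2+1}S(\lambda)$. Laplace's method in (\ref{logs}) gives
\[
s^{-2}\ln\Rey\to\Theta+\max_x\big[2\min(x-\Theta-\tfrac12,0)-x^2/2\big],
\]
and evaluating the maximum gives the other two lines.

Thus the Reynolds number becomes small at $\Theta=1/2$, but the linear law for the mean energy sets in only at $\Theta=3/2$. The same two thresholds occur in the finite-size corrections of the random energy model \cite{De}.

\section{Concluding remarks}

At positive viscosity, the energy of the cellular model is determined asymptotically by the law of the cell weight $U$, through (\ref{R}) and (\ref{main}). The profile inside a cell has no further effect at leading order.

Of the inviscid classes in \cite{G}, the Fr\'echet class survives, and the Gumbel class survives exactly when its scale $\sigma$ diverges. Every other self-similar regime is of L\'evy type. For $\alpha<1$ the limit is a nonlinear viscous flow with a finite Reynolds number. For $\alpha\ge1$ it solves the heat equation. The inviscid range $1-d/2<p<2$ is replaced by $1-d/2<p\le1+d/2$.

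Our converse theorems start from the height distribution or from the energy. We have not shown that a limit law for the velocity at one point suffices, and the energy criterion leaves out the endpoint $p=1-d/2$. The proofs use the independence of the cells, so they do not address the question of long-range correlations raised in \cite{G}.

\begin{thebibliography}{99}
\bibitem{Kida} S. Kida, J. Fluid Mech. {\bf93}, 337 (1979).
\bibitem{MSW} S. A. Molchanov, D. Surgailis and W. A. Woyczynski, Commun. Math. Phys. {\bf168}, 209 (1995); Ann. Appl. Probab. {\bf7}, 200 (1997).
\bibitem{BM} J.-P. Bouchaud and M. M\'ezard, J. Phys. A {\bf30}, 7997 (1997).
\bibitem{BG} D. Bernard and K. Gaw\c edzki, J. Phys. A {\bf31}, 8735 (1998).
\bibitem{G} S. N. Gurbatov, \emph{Universality classes for self-similarity of noiseless multi-dimensional Burgers turbulence and interface growth}, arXiv:chao-dyn/9912011.
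\bibitem{GL} T. Gueudr\'e and P. Le Doussal, \emph{Statistics of shocks in a toy model with heavy tails}, arXiv:1312.7541.
\bibitem{V} P. Valageas, \emph{Burgers dynamics for Poisson point process initial conditions of the Weibull class}, arXiv:2512.09813.
\bibitem{BuM} A. V. Bulinskii and S. A. Molchanov, Teor. Veroyatn. Primen. {\bf36}, 217 (1991).
\bibitem{AMS} S. Albeverio, S. A. Molchanov and D. Surgailis, Probab. Theory Relat. Fields {\bf100}, 457 (1994).
\bibitem{Su} D. Surgailis, \emph{Asymptotics of solutions of Burgers' equation with random piecewise constant data}, in Stochastic Models in Geosystems (Springer, 1997).
\bibitem{EN} S. E. Esipov and T. J. Newman, Phys. Rev. E {\bf48}, 1046 (1993); T. J. Newman, \emph{Dynamical scaling in dissipative Burgers turbulence}, arXiv:cond-mat/9704119.
\bibitem{De} B. Derrida, Phys. Rev. B {\bf24}, 2613 (1981).
\bibitem{BBM} G. Ben Arous, L. V. Bogachev and S. A. Molchanov, Probab. Theory Relat. Fields {\bf132}, 579 (2005).
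\bibitem{FLR} Y. V. Fyodorov, P. Le Doussal and A. Rosso, \emph{Freezing transition in decaying Burgers turbulence and random matrix dualities}, arXiv:1004.5025.
\bibitem{MP} G. Menon and R. L. Pego, \emph{Universality classes in Burgers turbulence}, arXiv:nlin/0607007.
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, 1971).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation} (Cambridge University Press, 1987).
\bibitem{Re} S. I. Resnick, \emph{Extreme Values, Regular Variation, and Point Processes} (Springer, 1987).
\end{thebibliography}

\end{document}
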